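# The Fenchel transform is determined by order reversal up to bounded errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Luo proved that the convex functions on a Banach space $X$ admit a fully order reversing bijection exactly when $X$ is reflexive and isomorphic to $X^*$, and that every such bijection is an affine deformation of the Fenchel transform. We show that exact order reversal is not needed. In dimension at least two, every order anti-isomorphism of convex functions *modulo bounded functions* comes from such a deformation, with no uniformity assumed on the errors. For uniformly bounded errors we prove an optimal stability estimate in every dimension. The results hold in all Hausdorff locally convex spaces.

## 1. Introduction

### Notation

A *space* is a nonzero real Hausdorff locally convex space. The dual $X'$ carries the weak\* topology, so its dual is $X$. An *isomorphism* of spaces is a linear bijection that is a homeomorphism for the weak topologies.

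For a nonempty convex set $C\subset X$, let $\Gamma(C)$ be the set of proper lower semicontinuous convex functions $C\to(-\infty,\infty]$. The indicator $\iota_K$ equals $0$ on $K$ and $+\infty$ elsewhere. *Point functions* are the functions $\iota_x+t$. *Affine functions* are the functions $p+t$ with $p\in X'$.

We use the Fenchel–Moreau theorem throughout. Every $f\in\Gamma(X)$ is the supremum of its affine minorants. The Fenchel transform $f^*(p)=\sup_x(p(x)-f(x))$ is an order anti-isomorphism $\Gamma(X)\to\Gamma(X')$ with $f^{**}=f$. It exchanges point functions and affine functions.

A map $\Gamma(X)\to\Gamma(Y)$ is *standard* if it has the form
$$\Phi f(y)=\alpha f(Uy+x_0)+q_0(y)+r,$$
where $U:Y\to X$ is an isomorphism, $\alpha>0$, $x_0\in X$, $q_0\in Y'$ and $r\in\mathbb R$. It is of *Fenchel type* if it has the form
$$\Psi f(y)=\alpha f^*(Uy+p_0)+q_0(y)+r,\tag{1}$$
where now $U:Y\to X'$ is an isomorphism and $p_0\in X'$.

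For Banach spaces, an isomorphism $U:Y\to X'$ exists exactly when $X$ is reflexive and $Y\cong X^*$ as Banach spaces. Indeed, $U$ is then a norm isomorphism by the closed graph theorem, and $U^{-1}(B_{X^*})$ is a weakly compact norm neighbourhood of $0$. So $Y$, $X^*$ and $X$ are reflexive. The converse is clear.

Write $f\preceq g$ if $f\le g+c$ for some constant $c$, **which may depend on $f$ and $g$**. Write $f\sim g$ if $f\preceq g\preceq f$. This means that $f$ and $g$ have the same domain and their difference is bounded on it. Let $Q(C)=\Gamma(C)/\!\sim$, ordered by $\preceq$.

### Previous results

- Artstein-Avidan and Milman [1] proved that the order isomorphisms of $\Gamma(\mathbb R^n)$ are standard and that its anti-isomorphisms are of Fenchel type. Wright [9] showed that invertibility need only be checked on affine functions.
- Iusem, Reem and Svaiter [7] treated the isomorphisms of $\Gamma(X)$ and the anti-isomorphisms $\Gamma(X)\to\Gamma(X')$ for Banach spaces $X$.
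- Cheng and Luo [4] proved that, for a Banach space $X$, the poset $\Gamma(X)$ has an anti-automorphism if and only if $X$ is reflexive and $X\cong X^*$. They also proved that every anti-automorphism has the form (1).
- Leung [8] and Aubin-Frankowski and Gaubert [3] extended the representation theorems to locally convex spaces. Leung also allows convex subsets, which were treated in $\mathbb R^n$ in [2]. These are the most general results I know.

All these theorems assume that the order is preserved or reversed exactly. The closest approximate result is due to Florentin and Segal [5]. It concerns bijections of cones of *nonnegative* convex functions on $\mathbb R^n$, with a uniform multiplicative error $\tilde C$, and its conclusion has a constant of order $\tilde C^7$.

### New results

**Theorem A (rigidity modulo bounded functions).** *Let $X,Y$ be spaces with $\dim X\ge2$. Every order anti-isomorphism $Q(X)\to Q(Y)$ is induced by a map $\Psi$ of Fenchel type, unique up to the constant $r$.*

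Explicitly, suppose that $T:\Gamma(X)\to\Gamma(Y)$ satisfies $f\preceq g\iff Tg\preceq Tf$ and that its range meets every class. Then there is a single $\Psi$ with $Tf\sim\Psi f$ for all $f$.

**Theorem B (optimal stability).** *Let $X,Y$ be spaces and $\varepsilon,\delta\ge0$. Let $T:\Gamma(X)\to\Gamma(Y)$ be a map whose range contains all point functions and all affine functions. Suppose that*
$$f\le g\ \Longrightarrow\ Tg\le Tf+\varepsilon,\qquad\quad Tg\le Tf\ \Longrightarrow\ f\le g+\delta .$$
*Then there is a map $\Psi$ of the form (1) such that*
$$\Psi f-(\varepsilon+\alpha\delta)\ \le\ Tf\ \le\ \Psi f+(\varepsilon+\alpha\delta)\qquad\text{for all }f\in\Gamma(X).$$
*For every $X$ and all $\varepsilon,\delta>0$, there is a bijection $T:\Gamma(X)\to\Gamma(X')$ satisfying the hypotheses for which this bound cannot be lowered.*

**Theorem C (existence).** *Let $C,D$ be nonempty convex subsets of spaces, with $\dim C\ge2$. The following are equivalent.*

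1. *There is a surjection $T:\Gamma(C)\to\Gamma(D)$ such that $f\le g\Rightarrow Tg\preceq Tf$ and $Tg\le Tf\Rightarrow f\preceq g$.*
2. *$Q(C)$ and $Q(D)$ are anti-isomorphic.*
3. *$C$ and $D$ are translates of linear subspaces $X$ and $Y$, and $Y$ is isomorphic to $X'$.*

*In particular, for Banach spaces $C=X$ and $D=Y$, each of 1 and 2 holds if and only if $X$ is reflexive and $Y\cong X^*$.*

The Cheng–Luo theorem is the case of Theorem B in which $X=Y$ is a Banach space, $T$ is bijective and $\varepsilon=\delta=0$. To my knowledge, Theorems A and B are new even in $\mathbb R^n$. Theorem C reduces the corresponding problems on convex sets of dimension at least two to Theorems A and B, with $T$ surjective in the latter.

Section 6 shows that Theorem A fails in dimension one. It also shows that monotonicity in one direction alone does not imply reflexivity.

Replacing $T$ by $h\mapsto T(h^*)$, and $X$ by $X'$, turns Theorems A and B into equivalent *order preserving* statements, with standard maps in place of (1). We prove them in that form. The inequalities assumed in Theorem B become
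$$f\le g\Rightarrow Tf\le Tg+\varepsilon,\qquad Tf\le Tg\Rightarrow f\le g+\delta.\tag{2}$$

Section 2 follows the approach of [1], through extremal functions and affine geometry. Modulo bounded functions, this approach recovers only the domains of $f$ and $f^*$. The main new step, in Section 3, recovers the growth of $f$.

## 2. Points and slopes

Call $T:\Gamma(X)\to\Gamma(Y)$ *admissible* if its range contains all point functions and affine functions, and
$$f\le g\Rightarrow Tf\preceq Tg,\qquad Tf\le Tg\Rightarrow f\preceq g.$$

**Lemma 1.** *If $T$ is admissible, there are bijections $\sigma:X\to Y$ and $\tau:X'\to Y'$ with*
$$\operatorname{dom}Tf=\sigma(\operatorname{dom}f),\qquad \operatorname{dom}(Tf)^*=\tau(\operatorname{dom}f^*)\qquad(f\in\Gamma(X)).$$
*In particular, $T(\iota_x+t)\in\iota_{\sigma x}+\mathbb R$ and $T(p+t)\in\tau p+\mathbb R$.*

*Proof.* Two point functions are comparable, for either $\le$ or $\preceq$, exactly when they are located at the same point. If $\iota_x\preceq g$, then $g$ is a point function at $x$.

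Suppose that $Tf$ is a point function at $y$, and let $x,x'\in\operatorname{dom}f$. The images of $\iota_x+f(x)$ and $\iota_{x'}+f(x')$ are point functions at $y$, so they are comparable. Hence $x=x'$, and $f$ is a point function.

Conversely, let $f$ be a point function at $x$, and let $y,y'\in\operatorname{dom}Tf$. Preimages of $\iota_y+Tf(y)$ and $\iota_{y'}+Tf(y')$ exist and are point functions at $x$, so they are comparable. Hence $y=y'$.

Thus $T$ maps the point functions onto the point functions and induces a bijection $\sigma$ of their locations. A point $x$ lies in $\operatorname{dom}f$ exactly when some point function at $x$ dominates $f$, for either $\le$ or $\preceq$. This gives the first identity. For the second, apply the first to the admissible map $h\mapsto(T(h^*))^*$ from $\Gamma(X')$ to $\Gamma(Y')$. ∎

Put $Ax=\sigma x-\sigma0$ and $Bp=\tau p-\tau0$. In both theorems we will establish:
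$$A\text{ is linear, and }(Bp)\circ A=\alpha p\ \text{ for all }p\in X',\text{ with a fixed }\alpha>0.\tag{3}$$
Since $A$ and $B$ are bijections, (3) shows that $A$ and $A^{-1}$ are weakly continuous. Therefore
$$\Phi f(y)=\alpha f\big(A^{-1}(y-\sigma0)\big)+(\tau0)(y)\tag{4}$$
is a standard map with the same $\sigma$ and $\tau$ as $T$. A standard map is determined by its $\sigma$ and $\tau$ up to the constant $r$. This gives the uniqueness in Theorem A.

**Lemma 2.** *If $T$ is admissible, its range meets every class, and $\dim X\ge2$, then (3) holds.*

*Proof.* Apply Lemma 1 to indicators of segments in $X$, and to functions whose images are equivalent to indicators of segments in $Y$. It shows that $\sigma$ and $\sigma^{-1}$ send segments to convex sets. Hence $\sigma[x,x']=[\sigma x,\sigma x']$.

So $\sigma$ preserves collinearity in both directions and maps planes onto planes. By the fundamental theorem of affine geometry, a bijection of real planes that maps lines onto lines is affine. Thus $A$ is linear. By conjugation, so is $B$.

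Fix $p\ne0$ and let $f=\iota_{\{p\le0\}}$. Then $\operatorname{dom}f^*=\mathbb R_+p$, so $\operatorname{dom}(Tf)^*=\tau0+\mathbb R_+Bp$. Consequently $Tf-\tau0$ is a nondecreasing function of $Bp$. Since $\sigma0\in\operatorname{dom}Tf$,
$$(Bp)(Ax)\le0\ \Longrightarrow\ \sigma x\in\operatorname{dom}Tf\ \Longrightarrow\ p(x)\le0.$$
So $(Bp)\circ A$ is a positive multiple of $p$. Every nonzero vector is therefore an eigenvector of the linear map $p\mapsto(Bp)\circ A$, and this map is a positive scalar. ∎

## 3. Proof of Theorem A

Let $\Theta:Q(X)\to Q(Y)$ be an order isomorphism. The maximal classes are the sets $\iota_x+\mathbb R$, and the minimal classes are the sets $p+\mathbb R$. We can therefore lift $\Theta$ to a map $T:\Gamma(X)\to\Gamma(Y)$ that sends each of these classes *onto* its image class. This lift is admissible.

By Lemma 2, after composing with the inverse of (4), we may assume:

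> $X=Y$, and $\Theta$ fixes the classes of all point functions and all affine functions.

We must show that $\Theta$ is the identity. Note that $\Theta$ preserves domains. Call $f$ *fixed* if $\Theta[f]=[f]$.

Conjugation transports $\Theta$ to an automorphism of $Q(X')$ that also fixes point classes and affine classes. A function $f$ is fixed exactly when $f^*$ is fixed by that automorphism.

**Lemma 3.**

(a) *If $\Theta[f]=[g]$ and a closed convex set $K$ meets $\operatorname{dom}f$, then $\Theta[f+\iota_K]=[g+\iota_K]$.*

(b) *A supremum of affine functions that all take the same value at some point is fixed.*

(c) *A function in $\Gamma(X)$ whose domain lies in a closed hyperplane is fixed.*

(d) *A proper supremum of affine functions whose linear parts all take the same value at some $w\ne0$ is fixed.*

*Proof.* (a) The class $[f+\iota_K]$ is the least class above $[f]$ whose domain is contained in $K$.

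(b) Such a function has the form $h=t+\sup_i p_i(\cdot-x_0)$. Its conjugate is $h^*(p)=p(x_0)-t+\iota_P(p)$, where $P$ is the closed convex hull of the $p_i$. This is fixed by (a), applied in $X'$.

(c) Let $\operatorname{dom}k\subset H=\{b=0\}$, with $b$ affine and nonconstant. Write $k=\sup_i a_i$ with $a_i$ affine, and choose $x_0$ with $b(x_0)=1$. The function $h=\sup_i(a_i-a_i(x_0)b)$ is fixed by (b). Since $k=h+\iota_H$, part (a) applies.

(d) If the common value is $c$, the supremum $h$ satisfies $h(x+sw)=h(x)+sc$ for all real $s$. Hence $\operatorname{dom}h^*\subset\{p:p(w)=c\}$. Apply (c) in $X'$. ∎

Suppose now that $\Theta[f]=[g]$ and $f\not\sim g$. Choose points $x_n$ in the common domain with
$$|f(x_n)-g(x_n)|\to\infty.$$
By Lemma 3(a),(c), every closed hyperplane contains only finitely many terms of this sequence.

Let $d=\min(3,\dim X)$. Choose a continuous linear surjection $\pi:X\to\mathbb R^d$ and put $u_n=(\pi x_n,1)\in\mathbb R^{d+1}$. Every proper linear subspace of $\mathbb R^{d+1}$ contains only finitely many terms $u_n$. We may therefore pass to a subsequence in which any $d+1$ terms are linearly independent.

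Ramsey's theorem says that every finite colouring of the $k$-element subsets of $\mathbb N$ is constant on the $k$-element subsets of some infinite set. Passing to a further subsequence, and reflecting $\pi$ if necessary, we obtain
$$\det(u_{i_0},\dots,u_{i_d})>0\qquad\text{whenever }i_0<\dots<i_d.\tag{5}$$
This use of Ramsey's theorem goes back to Erdős and Szekeres. The sign patterns below are those of Gale's evenness condition for cyclic polytopes.

Replacing $\Theta$ by $\Theta^{-1}$ exchanges $f$ and $g$. So, after taking another subsequence, we may prescribe the sign of the limit of $f(x_n)-g(x_n)$.

### The case $\dim X\ge3$

Assume $f(x_n)-g(x_n)\to+\infty$. Let $K$ be the closed convex hull of $\{x_m:m\ge4\}$. For $n\ge4$ define affine functions
$$b_n(x)=\det\big(u_1,u_n,u_{n+1},(\pi x,1)\big),\qquad b_n'(x)=\det\big(u_3,u_n,u_{n+1},(\pi x,1)\big).$$
Both vanish at $x_n$. Moving a column past the pair $u_n,u_{n+1}$ does not change a determinant. So (5) shows that both functions are nonnegative on $K$, and that
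$$b_n(x_2)>0>b_n'(x_2).$$

Choose an affine function $a_n\le f$ with $a_n(x_n)\ge f(x_n)-1$. Because of the opposite signs at $x_2$, there are $\lambda_n,\lambda_n'\ge0$ such that $a_n-\lambda_nb_n-\lambda_n'b_n'$ vanishes at $x_2$. By Lemma 3(b),
$$h=\sup_{n\ge4}\,(a_n-\lambda_nb_n-\lambda_n'b_n')$$
is fixed. Since $h\le f+\iota_K$, Lemma 3(a) gives $h\preceq g+\iota_K$. Hence $f(x_n)-1\le h(x_n)\le g(x_n)+c$ for all $n\ge4$, with $c$ independent of $n$. This is a contradiction.

### The case $\dim X=2$

Identify $X$ with $\mathbb R^2$ through $\pi$, and assume $g(x_n)-f(x_n)\to+\infty$. Put $v_n=f(x_n)$ and $z_n=(u_n,v_n)\in\mathbb R^4$. Let $\mathcal A$ be the set of linear functionals $a$ on $\mathbb R^3$ with $a(\cdot,1)\le f$. Write
$$[ijk]=\det(u_i,u_j,u_k),\qquad [ijkl]=\det(z_i,z_j,z_k,z_l).$$
If $[ijk]\ne0$, let $L_{ijk}$ be the linear functional on $\mathbb R^3$ with values $v_i,v_j,v_k$ at $u_i,u_j,u_k$. A row operation gives
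$$[ijkl]=[ijk]\,\big(v_l-L_{ijk}(u_l)\big).\tag{6}$$

**Claim.** After passing to a subsequence, we can adjoin a vector $z_0=(u_0,v_0)\in\mathbb R^3\times\mathbb R$ such that $a(u_0)\le v_0$ for all $a\in\mathcal A$, and
$$[ijk]>0,\qquad [ijkl]\ge0\qquad(0\le i<j<k<l).\tag{7}$$

*Proof of the claim.* By Ramsey's theorem, we may assume that the determinants $[ijkl]$ with $1\le i<j<k<l$ are all nonnegative or all negative. In the first case, take the first term as $z_0$ and relabel.

In the second case, pass to a subsequence with $z_n/|z_n|\to z_0=(u_0,v_0)$. For $a\in\mathcal A$ and $n\ge4$, (6) gives
$$a(u_n)\le v_n\le L_{123}(u_n).$$
The same inequalities hold for $z_0$. Since $|z_0|=1$, they imply $u_0\neq0$. Taking limits also gives, for $1\le i<j<k$,
$$[0ij]=[ij0]\ge0,\qquad[0ijk]=-[ijk0]\ge0.$$

Suppose $[0ij]=0$ for some $2\le i<j$. Then $u_0=\lambda u_i+\mu u_j$. The inequalities $[0,i-1,i]\ge0$ and $[0,i,j+1]\ge0$ give $\mu\ge0$ and $\mu\le0$. The inequalities $[0,j,j+1]\ge0$ and $[0,i-1,j]\ge0$ give $\lambda\ge0$ and $\lambda\le0$. This contradicts $u_0\ne0$. Discarding $z_1$ and relabelling proves the claim. ∎

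Put $L_n=L_{0,n,n+1}$ and $h(x)=\sup_{n\ge1}L_n(x,1)$. By (7), $[0,n,n+1,m]\ge0$ for all $m,n\ge1$. Hence (6) gives
$$h(x_m)\le f(x_m)\qquad(m\ge1).\tag{8}$$
All the $L_n$ agree at the nonzero vector $u_0=(w,r)\in\mathbb R^2\times\mathbb R$. So $h$ is fixed: use Lemma 3(b) at the point $w/r$ if $r\ne0$, and Lemma 3(d) if $r=0$.

We next show that $f\le h$ on $P=\operatorname{conv}\{x_m:m\ge1\}$. Let $u=(x,1)$ be a convex combination of $u_1,\dots,u_N$, where $N\ge2$, and put $c_n=\det(u_0,u_n,u)$. By (7), $c_1\ge0\ge c_N$. Hence $c_n\ge0\ge c_{n+1}$ for some $n$ with $1\le n<N$. Also $\det(u,u_n,u_{n+1})\ge0$. Cramer's rule now gives
$$u=\lambda u_0+\mu u_n+\nu u_{n+1}\qquad\text{with }\lambda,\mu,\nu\ge0.$$
For every $a\in\mathcal A$ it follows that
$$a(u)\le\lambda v_0+\mu v_n+\nu v_{n+1}=L_n(u)\le h(x).$$
Taking the supremum over $a$ gives $f(x)\le h(x)$.

This inequality extends to $K=\overline P$. Indeed, $P$ has an interior point $x'$, and $h(x')<\infty$ by (8). For $x\in K$ and $0<t<1$, the point $x_t=(1-t)x+tx'$ lies in $P$. Thus
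$$f(x)\le\liminf_{t\downarrow0}f(x_t)\le\liminf_{t\downarrow0}\big((1-t)h(x)+th(x')\big)=h(x).$$

So $f\le h+\iota_K$, and $h+\iota_K$ is fixed by Lemma 3(a). Hence $g\preceq h+\iota_K$. By (8), $g(x_m)-f(x_m)$ is bounded above, a contradiction. Theorem A is proved. ∎

## 4. Proof of Theorem B

Let $T$ satisfy (2) and the range hypothesis. Then $T$ is admissible. Write $T(\iota_x+t)=\iota_{\sigma x}+\omega(x,t)$. Comparing $f$ with $\iota_x+t$ in (2) gives
$$f(x)\le t\Rightarrow Tf(\sigma x)\le\omega(x,t)+\varepsilon,\qquad f(x)>t+\delta\Rightarrow Tf(\sigma x)>\omega(x,t).\tag{9}$$
Taking $t=g(x)$, we obtain
$$f(x)>g(x)+\delta\ \Longrightarrow\ Tf(\sigma x)>Tg(\sigma x)-\varepsilon.\tag{10}$$

### Linearity

Write the image of the constant function $s$ as $\tau0+\phi(s)$. Given $p\in X'$ and $x,x'\in X$, put
$$\Delta=p(x'-x),\qquad\tilde\Delta=(Bp)(\sigma x'-\sigma x).$$
If $s-s'>\Delta+2\delta$, there is an affine function $a\in p+\mathbb R$ with $a(x)>s'+\delta$ and $s>a(x')+\delta$. Apply (10) to these two inequalities and add the results. This gives the first implication below. The second follows by exchanging $x,x'$ and $s,s'$.
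$$\begin{aligned}s-s'>\Delta+2\delta&\ \Longrightarrow\ \phi(s)-\phi(s')>\tilde\Delta-2\varepsilon,\\ s-s'<\Delta-2\delta&\ \Longrightarrow\ \phi(s)-\phi(s')<\tilde\Delta+2\varepsilon.\end{aligned}\tag{11}$$

Since $\Delta$ can take any real value, $\phi(s)-\phi(s')$ is bounded on each set $\{|s-s'|\le R\}$. In the spirit of Hyers [6], put $\alpha=\limsup_{s\to+\infty}\phi(s)/s$. This is finite. For every real $L$,
$$\inf_s\big(\phi(s+L)-\phi(s)\big)\le\alpha L\le\sup_s\big(\phi(s+L)-\phi(s)\big).$$
For $L>0$ this follows by telescoping, since $\limsup_n\phi(nL)/n=\alpha L$. The case $L<0$ follows by changing signs.

By (11), $\alpha L\ge\tilde\Delta-2\varepsilon$ for all $L>\Delta+2\delta$, and $\alpha L\le\tilde\Delta+2\varepsilon$ for all $L<\Delta-2\delta$. Hence $\alpha\ge0$ and $|\tilde\Delta-\alpha\Delta|\le2\varepsilon+2\alpha\delta$. In particular,
$$|(Bp)(Ax)-\alpha p(x)|\le2\varepsilon+2\alpha\delta\qquad(p\in X',\ x\in X).$$

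Fix $x,x'\in X$ and $\lambda\in\mathbb R$. Since $B$ is onto, the linear functional $q\mapsto q\big(A(x+\lambda x')-Ax-\lambda Ax'\big)$ is bounded on all of $Y'$, so it vanishes. Thus $A$ is linear.

For each $p$, the linear functional $(Bp)\circ A-\alpha p$ is now bounded on all of $X$, so it also vanishes. Finally $\alpha\ne0$, because $A$ and $B$ are onto. This proves (3).

### The estimate

Replace $T$ by $T\Phi^{-1}$, with $\Phi$ as in (4). Then $X=Y$, the maps $\sigma$ and $\tau$ are identities, and (2), (9), (10) hold with $\delta'=\alpha\delta$ in place of $\delta$.

For $x\in\operatorname{dom}f$ put $E(f,x)=Tf(x)-f(x)$. For an affine function $a$, this is a constant $E(a)$. We claim that always
$$E(f,x)-E(g,y)\le2(\varepsilon+\delta').\tag{12}$$

Suppose first that $x\ne y$. Given $\eta>0$, choose an affine function $a$ with $a(x)=f(x)+\delta'+\eta$ and $a(y)=g(y)-\delta'-\eta$. By (10),
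$$E(f,x)<E(a)+\varepsilon+\delta'+\eta,\qquad E(a)<E(g,y)+\varepsilon+\delta'+\eta .$$
Letting $\eta\to0$ gives (12).

Suppose next that $x=y$ and that $f$ is not a point function. Then $f$ and $Tf$ are finite, convex and lower semicontinuous on some nondegenerate segment $[x,x']$. They are therefore continuous on it, and (12) follows from the first case by taking a limit. The same argument applies if $g$ is not a point function.

It remains to treat two point functions. First let $f=\iota_x+t$ and $k=\iota_z+t'$ with $z\neq x$. Choose an affine function $a$ with $a(x)=t+\delta'+\eta$ and $a(z)=t'$. By (9), $E(f,x)<E(a)+\delta'+\eta$ and $E(a)\le E(k,z)+\varepsilon$. So
$$E(f,x)-E(k,z)\le\varepsilon+\delta'.$$
Applying this twice gives (12) for two point functions at the same point.

By (12), all values of $E$ lie in a closed interval of length $2(\varepsilon+\alpha\delta)$. If $r$ is its midpoint, the standard map $\Phi+r$ satisfies the required estimate.

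### Optimality

Call a bijection $R$ of $\Gamma(X)$ *good* if it satisfies (2) with $\varepsilon=\delta=1$. The inverse of a good map is good. We construct a good map $T$ for which $Tf-f$ takes both values $2$ and $-2$.

Choose $\ell\in X'$ and $w\in X$ with $\ell(w)=1$. Put $k_0=|\ell|$ and $k_1=\max(|\ell|,1)$, so that $k_0\le k_1\le k_0+1$. Define
$$\rho(g)=\max\Big(\inf_{|\ell(x)|\le1}g(x),\ \inf_{|\lambda|\le1}g^*(\lambda\ell)\Big).$$
Let $\psi$ equal $1$ on $[-\infty,2]$, equal $0$ on $[4,\infty]$, and be affine on $[2,4]$.

For each $g$, the function $t\mapsto\psi(\rho(g+t))$ is $\frac12$-Lipschitz. Hence $g\mapsto g+\psi(\rho(g))$ permutes each set $g+\mathbb R$. Precompose this bijection with the transposition of $k_0$ and $k_1$. Since $\rho(k_0),\rho(k_1)\le1$, the result is the bijection
$$Rk_0=k_1+1,\qquad Rk_1=k_0+1,\qquad Rg=g+\psi(\rho(g))\quad\text{otherwise.}$$
We have $g\le Rg$ for all $g$, and $Rg\le g+1$ for $g\ne k_0$. To see that $R$ is good, only two implications remain to be checked.

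*If $k_0\le g$, then $k_1\le Rg$.* This is clear if $g=k_0$ or $g\ge k_1$. Otherwise $g(x)<1$ at some $x$ with $|\ell(x)|<1$, and $g^*(0)\le0$. So $\rho(g)\le1$, and $Rg=g+1\ge k_1$.

*If $Rf\le k_1+1$, then $f\le k_0+1$.* Suppose $f(x)>k_0(x)+1$ for some $x$. Then $f\notin\{k_0,k_1\}$. Since $f\le k_1+1$, we have $|\ell(x)|<1$ and $1<f(x)\le2$. Choose an affine function $a\le f$ with $a(x)>1$. As $a\le|\ell|+2$, it has the form $\lambda\ell+s$ with $|\lambda|\le1$, and then $s>0$. Thus $f^*(\lambda\ell)<0$ and $\rho(f)\le2$. So $Rf=f+1$, which gives $f\le k_1\le k_0+1$, a contradiction.

The map $R$ fixes every function outside $P=\{\rho<4\}$. Each $g\in P$ satisfies $g\ge-|\ell|-4$, and $g<4$ somewhere on $\{|\ell|\le1\}$. Consider the standard map
$$Sg(x)=g(x-10w)-10\ell(x)+50.$$
Each $h\in S(P)$ satisfies $h\ge25$ on $\{|\ell|\le1\}$, and $h<-36$ somewhere on $\{9\le\ell\le11\}$. So no member of $P$ is comparable with a member of $S(P)$.

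The map $R'=SR^{-1}S^{-1}$ is good and fixes every function outside $S(P)$. Put $T=RR'$. On any comparable pair, $T$ agrees with $R$ or with $R'$, and $T^{-1}$ agrees with $R^{-1}$ or with $R'^{-1}$. Hence $T$ is good.

We have $Tf\sim f$ for all $f$. The difference $Tf-f$ equals $2$ at the origin for $f=k_0$, and equals $-2$ at $10w$ for $f=S(k_1+1)$. A standard map at finite distance from $T$ must be of the form $f\mapsto f+r$, so its distance from $T$ is at least $2$.

Finally, the map $f\mapsto\varepsilon T(f/\delta)$ satisfies (2) and has $\alpha=\varepsilon/\delta$. Its distance from the standard maps is $2\varepsilon=\varepsilon+\alpha\delta$. ∎

## 5. Proof of Theorem C

If condition 3 holds, a map of Fenchel type gives conditions 1 and 2.

Assume condition 1 or 2. Call $f\in\Gamma(C)$ and $h\in\Gamma(D)$ *partners* if $h=Tf$ in the first case, or if their classes correspond in the second. Every function on either side has a partner. For pairs of partners $(f,h)$ and $(g,k)$,
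$$f\le g\Rightarrow k\preceq h,\qquad k\le h\Rightarrow f\preceq g.\tag{13}$$
These properties are symmetric in $C$ and $D$. We show that they force $C$ to be an affine subspace.

Let $Z$ be the space containing $D$. For $h\in\Gamma(D)$ put
$$M(h)=\{q\in Z':q\preceq h\text{ on }D\}.$$
This set is convex. It is nonempty, as one sees by separating a point $(y,h(y)-1)$, with $y\in\operatorname{dom}h$, from the closure of the epigraph.

The set $M(0)$ is a convex cone, and $M(h)+M(0)\subset M(h)$. Let $V=Z'/(M(0)-M(0))$, and denote images in $V$ by bars. Then $M(h)$ meets $M(k)$ exactly when $\bar M(h)$ meets $\bar M(k)$.

By (13), $f,g$ have a common majorant in $\Gamma(C)$ exactly when their partners $h,k$ have a common minorant in $\Gamma(D)$. That is,
$$\operatorname{dom}f\cap\operatorname{dom}g\ne\emptyset\iff\bar M(h)\cap\bar M(k)\ne\emptyset.\tag{14}$$
We also have
$$\bar M(\max(q,q'))=[\bar q,\bar q']\qquad(q,q'\in Z').\tag{15}$$
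The inclusion $\supset$ is clear. For the other, suppose $\max(q-e,q'-e)\ge-c$ on $D$, where $e\in Z'$. Separating the convex set $(q-e,q'-e)(D)\subset\mathbb R^2$ from $(-\infty,-c)^2$ gives $e\preceq\lambda q+(1-\lambda)q'$ for some $\lambda\in[0,1]$.

For $x\in C$ choose a partner $h_x$ of $\iota_x$. If $q,q'\in M(h_x)$, then $q-s\le h_x$ and $q'-s\le h_x$ for large $s$. By (13), the partners of these two functions are point functions at $x$. So $q$ and $q'$ are $\preceq$-comparable, and $\bar q=\bar q'$. Thus $\bar M(h_x)$ is a single point $\sigma x\in V$.

By (14), $\sigma$ is injective, and for partners $(f,h)$ we have $x\in\operatorname{dom}f\iff\sigma x\in\bar M(h)$. Taking $h=q$ shows that $\sigma$ is onto. Taking $f$ to be the indicator of a segment, and then using (15), shows that $\sigma$ and $\sigma^{-1}$ send segments to convex sets. Hence
$$\sigma[x,x']=[\sigma x,\sigma x'].$$
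In particular, if a line $L$ meets $C$ in at least two points, then $\sigma(L\cap C)$ is a full line.

Suppose that some line $L\not\subset C$ contains distinct points $a,b\in C$. Choose $c\in C\setminus L$, and let $m$ be the centroid of the triangle $abc$. Join $m$ to two distinct points of $L\setminus C$ by lines $L_1,L_2$. Each of $L,L_1,L_2$ contains two points of the triangle. So $\sigma(L\cap C)$, $\sigma(L_1\cap C)$ and $\sigma(L_2\cap C)$ are coplanar lines. The last two are distinct, pass through $\sigma m$, and miss the first. This contradicts the uniqueness of parallels. Hence $C$ is an affine subspace.

Since $\dim C\ge2$, we have $\dim V\ge2$. Functionals that are constant on $D$ vanish in $V$, so $\dim D\ge2$. By symmetry, $D$ is an affine subspace too.

Translate $C$ and $D$ to linear subspaces $X$ and $Y$. Under condition 1, Lemma 2 applied to $h\mapsto T(h^*)$ gives an isomorphism $X'\to Y$. Under condition 2, Theorem A gives one. ∎

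## 6. Necessity of the hypotheses

### Theorem A fails in dimension one

Let $\mathcal S$ consist of the $f\in\Gamma(\mathbb R)$ whose domain has infimum $0$ and does not contain $0$. For such $f$ we have $f(x)\to\infty$ and $f'(x)\to-\infty$ as $x\downarrow0$, where $f'$ is the left derivative.

Given $f\in\mathcal S$ and $\lambda>0$, choose an interior point $c$ of $\operatorname{dom}f$. Let $f_\lambda\in\mathcal S$ agree with $f$ outside $(0,c)$ and have left derivative $\min(\lambda f',f'(c))$ on $(0,c)$. Then $f_\lambda-\lambda f$ is constant near $0$, and $f_\lambda-f$ is bounded on $\operatorname{dom}f\cap[\eta,\infty)$ for each $\eta>0$.

Put $Tf=f_2$ on $\mathcal S$ and $Tf=f$ elsewhere. To check that $f\preceq g\iff Tf\preceq Tg$, we may assume $\operatorname{dom}g\subset\operatorname{dom}f$.

- If both or neither of $f,g$ lie in $\mathcal S$, the equivalence is immediate.
- If only $f$ lies in $\mathcal S$, then $\operatorname{dom}g\subset[\eta,\infty)$ for some $\eta>0$, and $T$ makes only bounded changes there.
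- If only $g$ lies in $\mathcal S$, then $f$ is bounded on some interval $[0,\eta]$, where $g$ and $g_2$ are bounded below. So again only $[\eta,\infty)$ matters.

Since $(f_{1/2})_2\sim f$, the map $T$ induces an automorphism of $Q(\mathbb R)$. It fixes all point classes and affine classes but is not the identity, so no standard map induces it. Composing it with the Fenchel transform gives a counterexample to Theorem A on $\mathbb R$.

### Theorem B needs a range hypothesis

Let $X$ be a nonreflexive Banach space, and let $Y=X^*$ with its norm topology. The Fenchel transform $\Gamma(X)\to\Gamma(Y)$ satisfies both inequalities of Theorem B with $\varepsilon=\delta=0$, and its range contains all point functions. However, there is no isomorphism $Y\to X'$.

### Some converse implication is needed

**Proposition 4.** *If $X$ is a separable Banach space with $\dim X\ge2$, for instance $c_0$, there is a bijection $T$ of $\Gamma(X)$ with $f\le g\Rightarrow Tg\le Tf$.*

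*Proof.* Let $(O_n)_{n\ge1}$ be a base for the norm topology of $X\times\mathbb R$. Let $\phi(f)$ be the sum of $4^{-2n}$ over those $n$ for which $O_n$ meets the epigraph of $f$. Then $\phi$ is injective and order reversing. In particular, $\Gamma(X)$ has the cardinality $\mathfrak c$ of the continuum.

Let $J$ and $J'$ be the sets of subsums of $\sum_{n\ge1}4^{-2n}$ and $\sum_{n\ge1}4^{-2n-1}$. The sets $r+J$, for $r\in J'$, are disjoint subsets of $[0,1)$.

Put $N=\|\cdot\|^2$. Choose $\theta:\Gamma(X)\to[0,1)$ with $\theta(N)=0$ and $\theta(h+c)\equiv\theta(h)+c\pmod 1$. Say that $h$ has *label* $r\in J'$ if $\theta(h)\in r+J$. Every label occurs, and each function has at most one label.

Take linearly independent $\ell_1,\ell_2\in X'$. Enumerate the functions $\iota_{\{\ell_1=s\}}+s\ell_2$, for $s\in\mathbb R$, as $(f_\xi)_{\xi<\mathfrak c}$. Their domains are pairwise disjoint, and so are the domains $s\ell_2+\mathbb R\ell_1$ of their conjugates. Hence no function is comparable with two of them.

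If $f$ is comparable with no $f_\xi$, set $Tf=N+\phi(f)$. We define the remaining values by recursion, after well-ordering $\Gamma(X)$ in type $\mathfrak c$.

At stage $\xi$, the values used so far carry fewer than $\mathfrak c$ labels. Let $Tf_\xi$ be the first unused function. Then choose a label $r$ carried by no value used so far, including $Tf_\xi$. Choose $h^\pm\in\Gamma(X)$ with $\theta(h^\pm)=0$ and
$$h^+\ge\max(Tf_\xi,N+1),\qquad h^-+1\le\min(Tf_\xi,N).$$
For $h^-$ one can take a sufficiently low affine minorant of $Tf_\xi$. For $f\ne f_\xi$ set
$$Tf=h^++r+\phi(f)\ \text{ if }f\le f_\xi,\qquad Tf=h^-+r+\phi(f)\ \text{ if }f\ge f_\xi .$$

The choice of labels makes $T$ injective. It is onto, because a function that is never used would be preceded by all the $\mathfrak c$ distinct functions $Tf_\xi$.

Finally let $f\le g$. If $g\le f_\xi$ or $f\ge f_\xi$ for some $\xi$, then $Tg\le Tf$ by the construction at stage $\xi$. Otherwise $Tg\le N+\phi(g)\le N+\phi(f)\le Tf$. ∎
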